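\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sB}{\mathsf B}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\title{Schmidt number of random mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
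\subjclass[2020]{Primary 81P42; secondary 60B20, 52A22, 14M12.}

\begin{document}

\begin{abstract}
We consider the Schmidt number of a random state of rank $s\sim\lambda d^2$ on $\C^d\otimes\C^d$, drawn from the induced measure. A dimension count in the range of the state gives the lower bound $(1-\sqrt\lambda-o(1))d$. We prove that, for $0<\lambda<1$, this bound is asymptotically attained if and only if $\lambda\le\lambda_*$, where $\lambda_*\approx0.557$ is explicit. We also show that all but a vanishing fraction of the volume of the state space consists of states with Schmidt number at most $0.254\,d$.

Below the threshold, we put a measure on the low-rank matrices in the range and compare its barycenter with that of a sphere by a second moment computation. Averaging over local filters and over random subspaces then turns an approximate decomposition into an exact one. Above the threshold, a volume estimate shows that the range contains too few low-rank matrices.
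\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix a local dimension $d$, put $N=d^2$, and identify $\C^d\otimes\C^d$ with the space $M_d$ of complex $d\times d$ matrices, with Hilbert--Schmidt norm $|\cdot|$. The Schmidt rank of a vector is then its rank as a matrix. The \emph{Schmidt number} $\SN(\rho)$ of a state $\rho$, introduced by Terhal and Horodecki \cite{TH}, is the least $k$ such that $\rho$ is a mixture of pure states from
\[
 \cX_k=\{x\in M_d:\rank x\le k\}.
\]
It is the standard measure of the dimensionality of entanglement.

Let $G_1,\dots,G_s\in M_d$ have independent standard complex Gaussian entries, and define $G:\C^s\to M_d$ by $Gu=\sum_a u_aG_a$. The \emph{random induced state} is
\[
 \rho_{d,s}=\frac{GG^*}{\tr GG^*}.
\]
It has the law of the marginal of a uniformly random pure state on $\C^d\otimes\C^d\otimes\C^s$. For $s=N$ it is uniformly distributed on the set of all states \cite{ZS}.

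Every vector in a decomposition of $\rho$ lies in the range of $\rho$. The variety $\cX_{d-r}$ has codimension $r^2$, so a generic subspace of dimension $s\le r^2$ meets it only at the origin \cite{CMW,WS}. This gives the \emph{range bound}
\begin{equation}\label{e:range}
 \SN(\rho_{d,s})>d-\sqrt s\qquad\text{almost surely}.
\end{equation}
The bound only asks for one low-rank matrix in the range, whereas a decomposition needs enough of them to reproduce the state exactly. Our main result decides when the range bound gives the right answer.

\begin{thm}\label{t:main}
Let $\lambda_*=\alpha_*^2\approx0.557$, with $\alpha_*$ as in Proposition~\ref{p:threshold} below. Suppose that $d\to\infty$ and $s/d^2\to\lambda\in(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\le\lambda_*$, then $\SN(\rho_{d,s})/d\to1-\sqrt\lambda$ in probability.
\item If $\lambda_*<\lambda<1$, there is $c=c(\lambda)>0$ such that $\PP\big(\SN(\rho_{d,s})\ge(1-\sqrt\lambda+c)d\big)\to1$.
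\item If $\lambda>\lambda_*$, then $\PP\big(\SN(\rho_{d,s})\le(1-\alpha_*+\varepsilon)d\big)\to1$ for every $\varepsilon>0$.
\end{enumerate}
\end{thm}

Taking $s=N$ in part (c) gives the following.

\begin{cor}\label{c:volume}
The states of Schmidt number at most $0.254\,d$ occupy a fraction $1-o(1)$ of the Hilbert--Schmidt volume of all states on $\C^d\otimes\C^d$.
\end{cor}

The theorem also applies to channels. The matrices $G_a(\sum_eG_e^*G_e)^{-1/2}$ are the Kraus operators of a Haar-random channel. The least $k$ for which this channel has a Kraus representation by operators of rank at most $k$ is $\SN(\rho_{d,s})$.

The threshold is defined by two functions on $(0,1)$:
\begin{align*}
 \cD(\alpha)&=\tfrac12(1+\alpha)^2\log(1+\alpha)+\tfrac12(1-\alpha)^2\log(1-\alpha)-\alpha^2\log(4\alpha),\\
 \cR(\alpha)&=\alpha^2+(1-\alpha^2)\log(1-\alpha^2).
\end{align*}
The second is a large deviation rate for a Gamma variable. The first is the growth rate of the degree of $\cX_{d-r}$. Indeed, the classical degree formula \cite[Example 14.4.14]{Fulton} and Stirling's formula give
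\begin{equation}\label{e:degree}
 \deg\cX_{d-r}=\prod_{\ell=r}^{d-1}\frac{(\ell-r)!\,(\ell+r)!}{\ell!^2}=\exp\big(N\cD(r/d)+o(N)\big).
\end{equation}

\begin{ppn}[Proved in \S\ref{ss:scalar}]\label{p:threshold}
There is $\alpha_*\in(0.746,0.747)$ such that $\cD>\cR$ on $(0,\alpha_*)$ and $\cD<\cR$ on $(\alpha_*,1)$.
\end{ppn}

To state the main step in the upper bound, fix $k$ and define the closed convex cone
\[
 \cC(G)=\operatorname{cone}\{uu^*:u\in\C^s,\ Gu\in\cX_k\}.
\]
If $I_s=\sum_iu_iu_i^*$, then $GG^*=\sum_i|Gu_i\rangle\langle Gu_i|$. Thus $I_s\in\cC(G)$ implies $\SN(\rho_{d,s})\le k$. We give $s\times s$ matrices the Hilbert--Schmidt norm $\|\cdot\|$, and write $H^\circ$ for the traceless part of $H$.

\begin{ppn}[Proved in \S\ref{s:barycenter}]\label{p:approx}
Let $0<\alpha_0<\alpha_*$ and $k=d-\lfloor\alpha_0d\rfloor$, and suppose $s/N\to\lambda\in(\alpha_0^2,\infty)$. There is a constant $C=C(\alpha_0,\lambda)$ such that
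\[
 \PP\big(\dist(I_s,\cC(G))\le C/d\big)\to1.
\]
\end{ppn}

\subsection{Related work}

Chen \cite{Chen} proved the first lower bounds that we know of for the Schmidt number of generic states of low rank. Cubitt, Montanaro and Winter \cite{CMW} found the largest dimension of a subspace containing no vector of small Schmidt rank, and used it to construct states of rank at least $p^2d^2$ and Schmidt number at least $(1-p)d$. Walgate and Scott \cite{WS} showed that almost every subspace of that dimension has this property, which is the source of \eqref{e:range}. Kiem and Kye \cite{KK} recently used the intersections of generic subspaces with $\cX_k$ to study Schmidt number witnesses. These results concern the range of the state alone.

For states of full rank, Szarek, Werner and \.Zyczkowski \cite{SWZ} estimated the volume radius of the set $\{\SN\le k\}$ up to universal constants. Their estimate implies that most states have Schmidt number at least $cd$, for an unspecified $c>0$. Linear lower bounds for random states with positive partial transpose appear in \cite{HLLM,Nechita}. Entropic measures of entanglement of induced states were studied by Hayden, Leung and Winter \cite{HLW}, and Aubrun, Szarek and Ye \cite{ASY} showed that $\rho_{d,s}$ becomes separable at $s=d^{3+o(1)}$. We know of no earlier determination of the leading constant in $\SN(\rho_{d,s})$ for any $\lambda>0$, and of no earlier upper bound of the form $(1-c)d$ for any $\lambda\le1$.

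In \S\ref{ss:construct} we use a technique from the sphere-to-cube comparison of Du and Huang \cite{DH1,DH2}: the mean squared distance between two Hilbert-space-valued barycenters is reduced, by rotational invariance, to one integral over an overlap. Our other tools are Kerov's transition measures \cite{Kerov}, the expansion of content products in weighted Hurwitz numbers \cite{GH}, the loop counting familiar from random tensor models \cite{Gurau}, and a central limit theorem of Meckes and Meckes \cite{MM}.

\subsection{Proof ideas: the threshold}

Take $s$ slightly larger than $r^2$, where $r=\alpha d$. The set of unit vectors $u$ with $Gu\in\cX_{d-r}$ then has small dimension, and its size on the exponential scale is $\deg\cX_{d-r}\approx e^{N\cD(\alpha)}$. For a typical such $u$ we have $|Gu|^2\approx N-s$. In a decomposition of $I_s$, however, the weighted average of $|Gu|^2$ is $s^{-1}\tr G^*G\approx N$. Only a fraction $e^{-N\cR(\alpha)}$ of the solutions reach this value. So $\cD(\alpha)\ge\cR(\alpha)$ is necessary.

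For sufficiency we choose a law $\nu$ on $\cX_{d-r}$ with $\E_\nu|x|^2=N$, and let $f$ be its (singular) density with respect to Gaussian measure. With $\sigma$ the uniform measure on the unit sphere of $\C^s$, the barycenter
\[
 \Phi=s\int f(Gu)\,uu^*\,d\sigma(u)
\]
lies in $\cC(G)$, while the choice $f=1$ gives $I_s$. The second moment of $\Phi-I_s$ is governed by a kernel in the overlap $|\langle u,u'\rangle|^2$. We write this kernel as a sum over partitions and bound it throughout the range $\alpha<\alpha_*$.

\subsection{Proof ideas: exact decompositions}

The second moment gives only $\|\Phi-I_s\|=O(1)$. The error cannot simply be absorbed in a ball of separable states, because for $s<N$ the state is singular. We remove it in two steps.

First, the leading error comes from the fluctuations of the two marginals of $\rho_{d,s}$. The cone $\cC(G)$ is invariant under local filters $G_a\mapsto AG_aB$, and these can resample either marginal. The conditional expectation of $\Phi$ given the filter orbit therefore stays in the cone, and its error is at most $C/d$.

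Second, we apply this estimate on a random subspace of $\C^s$, with projection $P$. If a hyperplane separated $I_s$ from $\cC(G)$, the component of $P$ normal to it would have Gaussian fluctuations of order $1/d$. With probability bounded below, they would carry $P$ farther than $C/d$ from the cone. For this step it is essential that a single constant $C$ works with probability tending to one.

\subsection{Above the threshold}

For $\lambda>\lambda_*$ we obtain only bounds. We do not identify the limit of $\SN(\rho_{d,s})/d$ there, nor prove that it exists. In particular, we do not expect the constant in Corollary~\ref{c:volume} to be optimal.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{s:exact} deduces Theorem~\ref{t:main}(a) and (c) from Proposition~\ref{p:approx}.
\item Section~\ref{s:kernel} defines $\nu$ and bounds its overlap kernel.
\item Section~\ref{s:barycenter} analyzes the barycenter and proves Proposition~\ref{p:approx}.
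\item Section~\ref{s:lower} proves Theorem~\ref{t:main}(b).
\end{itemize}

\section{From approximate to exact decompositions}\label{s:exact}

We need the following special case of a theorem on matrices with prescribed eigenvalues.

\begin{ppn}[{\cite[Theorem 2]{MM}}]\label{p:MM}
Let $P$ be a Haar-random orthogonal projection of rank $s'$ in $\C^s$, with $s'/s$ bounded away from $0$ and $1$, and let $\varsigma^2=s'(s-s')/(s^3-s)$. Uniformly over traceless Hermitian $H$ with $\|H\|=1$, the law of $\tr(HP)/\varsigma$ is within $O(s^{-1/2})$ of the standard normal law in total variation.
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and (c), assuming Proposition~\ref{p:approx}]
Fix $0<\alpha_0<\min\{\sqrt\lambda,\alpha_*\}$ and let $k=d-\lfloor\alpha_0d\rfloor$. By \eqref{e:range}, both parts follow if we show that $\PP(I_s\in\cC(G))\to1$.

Choose $\lambda'\in(\alpha_0^2,\lambda)$ and put $s'=\lfloor\lambda'N\rfloor$. Let $U:\C^{s'}\to\C^s$ be a Haar-random isometry independent of $G$, and let $P=UU^*$. The map $GU$ is standard Gaussian, and $U\cC(GU)U^*\subseteq\cC(G)$. Proposition~\ref{p:approx}, applied to $GU$, gives a constant $C$ with
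\begin{equation}\label{e:P-close}
 \PP\big(\dist(P,\cC(G))>C/d\big)\to0.
\end{equation}

Now fix $G$ with $I_s\notin\cC(G)$. There is a Hermitian $H$ with $\|H\|=1$ and $\tr H<0$ such that $\tr(HA)\ge0$ for all $A\in\cC(G)$. Write $H=H^\circ-hI_s$, so that $h>0$ and $\|H^\circ\|^2+sh^2=1$. Then
\[
 \dist(P,\cC(G))\ge-\tr(HP)=hs'-\tr(H^\circ P).
\]
Either $\|H^\circ\|\ge1/2$, or $hs'\ge s'/(2\sqrt s)\to\infty$. We have $\varsigma\asymp1/d$. In both cases Proposition~\ref{p:MM} shows that, for large $d$, the right side exceeds $C/d$ with probability at least some $p>0$ that does not depend on $H$ or $d$. The probability in \eqref{e:P-close} is therefore at least $p\,\PP(I_s\notin\cC(G))$.
\end{proof}

\section{The overlap kernel}\label{s:kernel}

In this section and the next we work in the setting of Proposition~\ref{p:approx}. Constants may depend on $\alpha_0$ and $\lambda$, and $d$ is large. Set
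\[
 r=d-k,\qquad n=N-r^2=k(d+r),\qquad \alpha=r/d,\qquad b=\alpha^2,\qquad\omega=1-b=n/N.
\]
Let $Y$ be a $k\times(d+r)$ standard complex Gaussian matrix. Let $\Sigma\in M_d$ be diagonal, with the singular values of $Y$ followed by $r$ zeros. For $\beta>0$, let $\nu_\beta$ be the law of $\beta^{-1/2}U\Sigma V$, where $U,V$ are independent Haar unitaries. This law is supported on $\cX_k$. Under it, $\beta|x|^2$ is a $\mathrm{Gamma}(n)$ variable independent of $x/|x|$. We put $\nu=\nu_\omega$, so that $\E_\nu|x|^2=N$.

For $0\le t<1$ and a finite measure $\pi$ on $M_d$, define the Mehler kernel and the \emph{overlap kernel} by
\[
 \mathcal M_t(x,x')=(1-t)^{-N}\exp\frac{2\sqrt t\re\langle x,x'\rangle-t(|x|^2+|x'|^2)}{1-t},
 \qquad K_\pi(t)=\iint\mathcal M_t\,d\pi\,d\pi.
\]
This section proves the following estimates.

\begin{ppn}\label{p:kernel}
\leavevmode
\begin{enumerate}[label=(\alph*)]
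\item There are $C_1,t_1>0$ such that $K_\nu(t)\le e^{C_1Nt^2}$ for $0\le t\le t_1$.
\item For each $t_0\in(0,1)$ there are $\eta,c>0$ such that the restriction $\tilde\nu$ of $\nu$ to $\{|x|^2\le(1+\eta)N\}$ satisfies
\[
 (1-t)^{r^2}K_{\tilde\nu}(t)\le e^{-cN},\qquad t_0\le t<1.
\]
\end{enumerate}
\end{ppn}

\subsection{A sum over partitions}

For a partition $\mu$, let $S_\mu$ be the Schur function, and let $h_\mu=\dim\mu/|\mu|!$ be the reciprocal of the product of the hook lengths. Let $c(\square)$ be the content of a box, and $[z]_\mu=\prod_{\square\in\mu}(z+c(\square))$. Then $S_\mu(1^p)=h_\mu[p]_\mu$. We use two standard identities:
\begin{equation}\label{e:schur}
 \E S_\mu(YY^*)=h_\mu[k]_\mu[d+r]_\mu,\qquad
 \frac{\E_{U,V}|\langle y,UxV\rangle|^{2j}}{j!^2}=\sum_{\mu\vdash j,\ \ell(\mu)\le d}\frac{S_\mu(xx^*)S_\mu(yy^*)}{[d]_\mu^2}.
\end{equation}
The first is in \cite{HSS}. The second follows from $(\tr A)^j=\sum_{\mu\vdash j}\dim\mu\cdot S_\mu(A)$ and Schur orthogonality.

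Put $w(y)=(y^2-r^2)^2/y^2$. For independent $x,x'\sim\nu_1$, \eqref{e:schur} gives
\begin{equation}\label{e:F}
 F(\xi):=\sum_{j\ge0}\frac{\xi^j}{j!^2}\E|\langle x,x'\rangle|^{2j}
 =\sum_{\ell(\mu)\le k}\xi^{|\mu|}h_\mu^2\prod_{\square\in\mu}w(d+c(\square)).
\end{equation}
By the Cauchy identity, $(1-\xi)^n\xi^{|\mu|}S_\mu(1^k)S_\mu(1^{d+r})$ is a probability distribution on partitions for $0\le\xi<1$. Writing $\E_\xi$ for its expectation, we may define $\Delta(\xi)\ge0$ by
\begin{equation}\label{e:Delta}
 e^{-N\Delta(\xi)}=(1-\xi)^nF(\xi)=\E_\xi\prod_{\square\in\mu}\Big(1-\frac{r^2}{(d+c(\square))^2}\Big).
\end{equation}

\begin{lem}\label{l:formula}
Let $0<\beta\le1$ and $0\le t<1$, with $(1-\beta)^2t<\beta^2$. Put $m=\beta+(1-\beta)t$ and $\xi=t/m^2$. Then $\xi<1$ and
\[
 (1-t)^{r^2}K_{\nu_\beta}(t)=\Big(\frac{\beta^2}{\beta^2-(1-\beta)^2t}\Big)^ne^{-N\Delta(\xi)}.
\]
\end{lem}

\begin{proof}
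Let $z=t/(\beta(1-t))$. Rescale to $x,x'\sim\nu_1$ and average over the phase of $x'$ to get
\[
 K_{\nu_\beta}(t)=(1-t)^{-N}\sum_{j\ge0}\frac{t^j}{j!^2(\beta(1-t))^{2j}}\,\E\Big[|\langle x,x'\rangle|^{2j}e^{-z(|x|^2+|x'|^2)}\Big].
\]
The squared norms are Gamma variables independent of the directions, so the exponential factor multiplies the $j$th expectation by $(1+z)^{-2n-2j}$. Since $1+z=m/(\beta(1-t))$, we obtain $K_{\nu_\beta}(t)=(1-t)^{2n-N}(\beta/m)^{2n}F(\xi)$. Finally, $m^2(1-\xi)=(1-t)(\beta^2-(1-\beta)^2t)$.
\end{proof}

\subsection{Two differential inequalities}

We bound $\Delta$ from below by integrating from each end of $[0,1]$. Define
\[
 L_1(\xi)=\frac{b\omega\xi}{1+\alpha\xi},\qquad
 L_2(\xi)=\cD(\alpha)-\frac23\alpha(1-\alpha)\log\frac1\xi.
\]

\begin{lem}\label{l:Delta}
For $0<\xi<1$ we have $\Delta(\xi)\ge L_1(\xi)$ and $\Delta(\xi)\ge L_2(\xi)-o(1)$, where the error does not depend on $\xi$.
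\end{lem}

\begin{proof}
We first recall Kerov's formulas \cite{Kerov}. Let $x_i$ be the contents of the addable boxes of $\mu$, with weights $p_i=h_{\mu+\square}/h_\mu$. Let $x_i'$ be the contents of the removable boxes, with weights $q_i=h_{\mu-\square}/h_\mu$. Then $\sum p_i\delta_{x_i}$ is a probability measure with mean $0$ and variance $|\mu|$. Moreover $\sum q_i=|\mu|$, and
\[
 \sum_i\frac{q_i}{z-x_i'}=z-\frac{\prod_i(z-x_i)}{\prod_i(z-x_i')}.
\]
If $\ell(\mu)\le k$, then $x_i\ge-k$ and $x_i'>-k$. The numerator has one more factor than the denominator, so the last fraction is nonpositive at $z=-k$. Hence
\begin{equation}\label{e:cotransition}
 \sum_i\frac{q_i}{k+x_i'}\le k.
\end{equation}

Sample $\mu$ with probability proportional to its term in \eqref{e:F}. Then sample $i$ with probability $p_i$, and put $y=d+x_i\ge r$. Let
\[
 J=\E|\mu|=\xi F'(\xi)/F(\xi),\qquad g=\E[1-r^2/y^2]\ge0.
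\]
Thus $\E y=d$ and $\E y^2=N+J$. The enlarged partition has at most $k$ rows exactly when $y>r$. Summing over pairs $(\mu,\mu+\square)$ in the two possible orders gives, for any $\varphi\ge0$,
\begin{equation}\label{e:balance}
 \xi\,\E\big[w(y)\varphi(y);\,y>r\big]=\E\sum_iq_i\varphi(d+x_i').
\end{equation}
With $\varphi=1$ this reads $\xi(n+J-r^2g)=J$. Therefore
\begin{equation}\label{e:ODE}
 N\Delta'(\xi)=\frac{r^2g}{1-\xi},\qquad J\le\frac{n\xi}{1-\xi}.
\end{equation}

For the first bound, reweight the law of $y$ by $(y-r)/k$. The new mean is $d+J/k$, which is at most $\bar y=(d+r\xi)/(1-\xi)$. The function $(y+r)/y^2$ is convex and decreasing, so Jensen's inequality gives
\[
 g=\E\Big[(y-r)\frac{y+r}{y^2}\Big]\ge k\,\frac{\bar y+r}{\bar y^2}=\frac{n(1-\xi)}{(d+r\xi)^2}.
\]
Thus $\Delta'(\xi)\ge b\omega/(1+\alpha\xi)^2$. Integrating from $\Delta(0)=0$ gives $\Delta\ge L_1$.

For the second bound, take $\varphi(y)=1/(y-r)$. For $y\ge r$,
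\[
 \frac{(y-r)(y+r)^2}{y^2}=y-r+r\Big(1-\frac ry\Big)\Big(2+\frac ry\Big)\ge y-r+\frac{3r}2\Big(1-\frac{r^2}{y^2}\Big).
\]
So \eqref{e:balance} and \eqref{e:cotransition} yield $\xi(k+\frac32rg)\le k$. By \eqref{e:ODE}, this says $\Delta'(\xi)\le2\alpha(1-\alpha)/(3\xi)$.

It remains to find $\Delta(1^-)$. By the Weyl dimension formula, adding a column of height $k$ to $\mu$ does not decrease $S_\mu(1^k)S_\mu(1^{d+r})$. Under the law in \eqref{e:Delta}, it follows that $\PP_\xi(\mu_k=i+1)\ge\xi^k\PP_\xi(\mu_k=i)$. Hence $\PP_\xi(\mu_k=i)\le1-\xi^k$ for every $i$, and $\mu_k\to\infty$ in probability as $\xi\uparrow1$. By bounded convergence,
\[
 e^{-N\Delta(1^-)}=\prod_{\ell=r}^{d-1}\prod_{y>\ell}\Big(1-\frac{r^2}{y^2}\Big)=\prod_{\ell=r}^{d-1}\frac{\ell!^2}{(\ell-r)!\,(\ell+r)!}.
\]
By \eqref{e:degree}, $\Delta(1^-)=\cD(\alpha)+o(1)$. Integrating the bound on $\Delta'$ over $(\xi,1)$ finishes the proof.
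\end{proof}

\subsection{Scalar inequalities}\label{ss:scalar}

In this subsection $\alpha$ is a free parameter, with $b=\alpha^2$ and $\omega=1-b$ as before.

\begin{proof}[Proof of Proposition~\ref{p:threshold}]
The function $\cD-\cR$ and its derivative vanish at $0^+$. Its second derivative is
\[
 3\log(1-\alpha^2)-2\log(4\alpha)-\frac{4\alpha^2}{1-\alpha^2},
\]
which decreases strictly from $+\infty$ to $-\infty$. So $\cD-\cR$ is first convex and positive, and then concave. It tends to $-1$ at $1^-$, and hence changes sign exactly once. Its values at $0.746$ and $0.747$ are $0.0009\ldots$ and $-0.0005\ldots$.
\end{proof}

The next lemma shows that the two bounds of Lemma~\ref{l:Delta} suffice all the way to the threshold. For $0<v\le1/2$, put $\bar v=1-v$ and
\begin{equation}\label{e:param}
 m=\frac{1-b\bar v}{1-bv},\qquad\xi=\frac v{\bar vm},\qquad\Gamma=2bv+\omega\log\frac\omega m.
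\end{equation}

\begin{lem}\label{l:scalar}
If $0<\alpha<\alpha_*$ and $0<v\le1/2$, then $\Gamma<\max\{L_1(\xi),L_2(\xi)\}$.
\end{lem}

\begin{proof}
We have $m/\omega=(1+bv/\omega)/(1-bv)$. The inequalities $\log(1-z)\le-z-z^2/2$ and $\log(1+z)\ge2z/(2+z)$ give
\[
 \Gamma\le b^2vA,\qquad A=1+\frac v{2\omega+bv}-\frac{\omega v}2.
\]
Since $2\omega+bv\le2$, the factor $A$ is increasing in both $\alpha$ and $v$. It follows that
\[
 \frac\Gamma{L_1(\xi)}\le\Lambda(\alpha,v):=bA\,\frac{\bar vm+\alpha v}\omega,
\]
and $\Lambda$ is increasing in $\alpha$. For $\alpha\in[0.69,0.75]$ it is also increasing in $v$, because there $\partial_v(\bar vm)=(b\bar v-\omega m)/(1-bv)\ge-1/2$. Direct evaluation gives $\Lambda(0.69,1/2)<0.97$ and $\Lambda(0.75,1/5)<0.97$. This proves the lemma if $\alpha\le0.69$ or $v\le1/5$.

Suppose now that $0.69\le\alpha<\alpha_*$ and $1/5\le v\le1/2$. Put $h=1-2v$ and $c_0=\frac23\alpha(1-\alpha)$. Then
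\[
 L_2(\xi)-\Gamma=\cD(\alpha)-\cR(\alpha)+bh-2(\omega-c_0)\artanh\frac{bh}{2-b}-2c_0\artanh h.
\]
As $c_0<\omega$, this is concave in $h\in[0,3/5]$. It is positive at $h=0$ because $\alpha<\alpha_*$. So it suffices to treat $v=1/5$, where $1/\xi=4m$, and to check that
\begin{equation}\label{e:check}
 \cD(\alpha)-b^2A/5>c_0\log(4m),\qquad0.69\le\alpha\le0.75.
\end{equation}
On this interval $\cD''(\alpha)=\log\frac{1-\alpha^2}{16\alpha^2}<0$ and $\cD'(0.69)<-0.15$. Also $c_0$ and $m$ decrease in $\alpha$, and $4m>1$. Both sides of \eqref{e:check} are therefore decreasing, and the following evaluations prove it.
\[
\begin{array}{l|cccc}
 \text{interval}&[0.69,0.71]&[0.71,0.73]&[0.73,0.74]&[0.74,0.75]\\\hline
 \text{left side at the right endpoint}&>0.148&>0.136&>0.129&>0.122\\
 \text{right side at the left endpoint}&<0.144&<0.135&<0.124&<0.119
\end{array}
\]
\end{proof}

\subsection{Proof of the kernel estimates}

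\begin{proof}[Proof of Proposition~\ref{p:kernel}]
For (a), use Lemma~\ref{l:formula} with $\beta=\omega$. Then $\xi=t/\omega^2+O(t^2)$, and $\Delta\ge L_1$ gives
\[
 \frac1N\log K_\nu(t)\le-b\log(1-t)-\omega\log\Big(1-\frac{b^2t}{\omega^2}\Big)-L_1(\xi)
 =\Big(b+\frac{b^2}\omega-\frac b\omega\Big)t+O(t^2).
\]
The coefficient of $t$ is zero.

For (b), let $0<v<1/2$, take $m$ and $\xi$ from \eqref{e:param}, and set $\beta=\omega+bv$ and $t=vm/\bar v$. One checks that
\[
 \beta+(1-\beta)t=m,\qquad t/m^2=\xi,\qquad\beta^2-(1-\beta)^2t=\omega m.
\]
As $v$ increases from $0$ to $1/2$, $t$ increases from $0$ to $1$, and $t\le2v$. Comparing Gamma densities gives $\tilde\nu\le(\omega/\beta)^ne^{bv(1+\eta)N}\nu_\beta$. Since $\mathcal M_t>0$, Lemma~\ref{l:formula} yields
\[
 (1-t)^{r^2}K_{\tilde\nu}(t)\le\exp\big(N(\Gamma+\eta-\Delta(\xi))\big).
\]
By Lemma~\ref{l:scalar} and compactness, $\max\{L_1,L_2\}-\Gamma\ge3c$ for some $c>0$, for all $v\in[t_0/2,1/2]$ and all $\alpha$ near $\alpha_0$. Take $\eta=c$ and apply Lemma~\ref{l:Delta}.
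\end{proof}

\section{Comparison of barycenters}\label{s:barycenter}

Here we prove Proposition~\ref{p:approx}. We construct the barycenter in \S\ref{ss:construct}, identify its largest terms in \S\ref{ss:low}, and estimate them in \S\ref{ss:loops}. The leading term is removed in \S\ref{ss:filter}.

\subsection{Construction of the barycenter}\label{ss:construct}

For a homogeneous polynomial $p$ in standard complex Gaussians and their conjugates, let $\wick p$ be its Wick ordering. This is its orthogonal projection onto the Gaussian chaos of the same degree. Let
\[
 \Psi(y)=e^{-|y|^2}\int e^{2\re\langle y,x\rangle}\,d\nu(x),\qquad y\in M_d,
\]
and let $f_j$ be the Wick ordering of the Taylor term of $\Psi$ of bidegree $(j,j)$. No other bidegrees occur, by phase invariance. We have $f_0=1$. Also $f_1=0$, because $\nu$ has identity covariance.

Fix $t_0\le\min\{t_1,1/2\}$ with $C_1t_0\le\lambda/2$, and take $\tilde\nu$ from Proposition~\ref{p:kernel}(b). Define $\tilde f_j$ from $\tilde\nu$ in the same way, and let $\kappa_j$ be its squared Gaussian $L^2$ norm. Mehler's formula gives
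\[
 f^\tau(z):=\int\mathcal M_\tau(x,z)\,d\tilde\nu(x)=\sum_j\tau^j\tilde f_j(z),\qquad K_{\tilde\nu}(t)=\sum_j\kappa_jt^j.
\]
The function $f^\tau$ is the density, relative to Gaussian measure, of $\sqrt\tau x+\sqrt{1-\tau}\,g$, where $x$ has distribution $\tilde\nu$ and $g$ is standard Gaussian. For a function $f$ on $M_d$, write
\[
 \sB[f]=s\int f(Gu)\,uu^*\,d\sigma(u).
\]

\begin{lem}\label{l:Phi}
The series $\Phi=\sum_j\sB[\tilde f_j]$ converges in $L^2$, and $\Phi\in\cC(G)$ almost surely. Moreover $s^{-1}\tr\Phi\to1$ in $L^2$, and
\[
 \Phi=\sum_{j\le7}\sB[f_j]+O_{L^2}(d^{-2}).
\]
\end{lem}

\begin{proof}
For unit vectors $u,u'$ with overlap $Q=|\langle u,u'\rangle|^2$, we have
\[
 \E\,\tilde f_j(Gu)\tilde f_l(Gu')=\delta_{jl}\kappa_jQ^j.
\]
Under $\sigma\otimes\sigma$, the overlap has density $(s-1)(1-t)^{s-2}$. The terms of the series are thus orthogonal, and
\begin{equation}\label{e:norms}
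 \E\|\sB[\tilde f_j]\|^2=s^2\kappa_j\E Q^{j+1},\qquad\E\big(s^{-1}\tr\sB[\tilde f_j]\big)^2=\kappa_j\E Q^j.
\end{equation}
We claim that for each fixed $j_0$,
\begin{equation}\label{e:tail}
 \sum_{j\ge j_0}\kappa_j\E Q^j=O(N^{-j_0/2}).
\end{equation}
For $t\le N^{-1/2}$ we have $\sum_{j\ge j_0}\kappa_jt^j\le(t\sqrt N)^{j_0}K_\nu(N^{-1/2})\le e^{C_1}(t\sqrt N)^{j_0}$, and $\E Q^{j_0}=O(N^{-j_0})$. For $N^{-1/2}\le t\le t_0$, Proposition~\ref{p:kernel}(a) and the choice of $t_0$ give $K_{\tilde\nu}(t)(1-t)^{s-2}\le e^{-c\sqrt N}$. For $t\ge t_0$, Proposition~\ref{p:kernel}(b) bounds the same product by $e^{-cN}$, since $s-2\ge r^2$. This proves \eqref{e:tail}.

For fixed $j$, the Hermite coefficients of $f_j-\tilde f_j$ are integrals against $\nu$ of Hermite polynomials of degree $2j$ over $\{|x|^2>(1+\eta)N\}$. There are polynomially many of them, and each is exponentially small. So $f_j-\tilde f_j$ has exponentially small $L^2$ norm. Now \eqref{e:norms} and \eqref{e:tail}, with $j_0=2$ and $j_0=8$, give all the assertions except membership in the cone.

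For membership, fix $d$ and let $\tau\uparrow1$. Then $\sB[f^\tau]\to\Phi$ in $L^2$. For each integer $l\ge1$,
\[
 \E\int f^\tau(Gu)\,\mathbf 1\{\dist(Gu,\cX_k)>1/l\}\,d\sigma(u)\le\PP\big(\sqrt{1-\tau}\,|g|>1/l\big)\to0.
\]
Pass to a sequence of $\tau$ along which all these convergences hold almost surely. Suppose $H$ is Hermitian and
\begin{equation}\label{e:dual}
 u^*Hu>0\quad\text{for every unit vector $u$ with $Gu\in\cX_k$}.
\end{equation}
By compactness, $u^*Hu>0$ also holds whenever $\dist(Gu,\cX_k)\le1/l$, for some $l$. As $f^\tau\ge0$, we get $\tr(H\Phi)\ge0$. The matrices satisfying \eqref{e:dual} are dense in the dual cone of $\cC(G)$, so $\Phi\in\cC(G)$.
\end{proof}

\subsection{The terms of low degree}\label{ss:low}

For a partition $\pi$, let $p_\pi(y)=\prod_i\tr(yy^*)^{\pi_i}$.

\begin{lem}\label{l:log}
Up to bidegree $(7,7)$,
\[
 \log\Psi=\sum_{|\pi|\ge2}z_\pi p_\pi,\qquad z_\pi=O(d^{2-|\pi|-\ell(\pi)}).
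\]
\end{lem}

\begin{proof}
Let $\theta(c)=\omega^{-1}(1-r^2/(d+c)^2)=\sum_{i\ge0}\theta_i(c/d)^i$. Then $\theta_0=1$ and $\theta_i=O(i)$ for $i\ge1$. By \eqref{e:schur},
\[
 e^{|y|^2}\Psi(y)=\sum_\mu h_\mu\prod_{\square\in\mu}\theta(c(\square))\,S_\mu(yy^*).
\]
We expand this as in \cite{GH}. Let $\mathcal J_i=\sum_{l<i}(l\ i)$ be the Jucys--Murphy elements of the symmetric group $\mathfrak S_j$. The central element $\prod_{i\le j}\theta(\mathcal J_i)$ acts on the representation $\mu$ by the scalar $\prod_{\square\in\mu}\theta(c(\square))$. By the Frobenius formula, the term of bidegree $(j,j)$ above is $\frac1{j!}\sum_{\tau\in\mathfrak S_j}A(\tau)p_{\operatorname{type}(\tau)}$, where $A(\tau)$ is the coefficient of $\tau$ in this central element.

Thus $A(\tau)$ is a weighted count of factorizations of $\tau$ into transpositions whose larger entries are nondecreasing. If $m_i$ of them have larger entry $i$, the weight is $\prod_i\theta_{m_i}d^{-m_i}$. The sum converges geometrically for $j\le7$ and large $d$. Such a factorization splits uniquely over the orbits of the group generated by its transpositions, and the weight is multiplicative. By the exponential formula, the logarithm of the series counts the transitive factorizations. By the Riemann--Hurwitz formula, a transitive factorization of a permutation of type $\pi$ has at least $|\pi|+\ell(\pi)-2$ factors. The term $\pi=(1)$ equals $|y|^2$ and cancels.
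\end{proof}

A \emph{diagram} of order $j$ is a contraction of $j$ copies of the three-index tensor $G$ with $j$ copies of $\overline G$. Each index of a copy of $G$ is contracted with an index of the same kind (row, column, or third) of a copy of $\overline G$. We regard it as a graph on $2j$ vertices with edges of three colours. In a \emph{closed} diagram all indices are contracted, and the value is a scalar. In an \emph{open} diagram the third indices of one $\overline G$ and one $G$ are left free, and the value is an $s\times s$ matrix. We normalize by
\[
 \widehat T=d^{-j}s^{-j/2}\,\wick T\quad(T\text{ closed}),\qquad
 \widehat T=d^{-j}s^{-(j+1)/2}\,\wick T\quad(T\text{ open}).
\]
Let $R_A=\sum_aG_aG_a^*$ and $R_B=\sum_aG_a^*G_a$. Up to normalization and transposition, these are the marginals of $\rho_{d,s}$. Three open diagrams have a special role:
\[
 (T_0)_{aa'}=\tr(G_a^*G_{a'}),\qquad(T_A)_{aa'}=\tr(G_{a'}G_a^*R_A),\qquad(T_B)_{aa'}=\tr(G_a^*G_{a'}R_B).
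\]

\begin{lem}\label{l:expansion}
There are bounded deterministic coefficients $c_A,c_B,c_T$ such that
\[
 \Phi^\circ=c_A\widehat T_A^\circ+c_B\widehat T_B^\circ+\frac1d\sum_Tc_T\widehat T^\circ+O_{L^2}(d^{-2}).
\]
The sum is over a fixed finite set of open diagrams. Each is either connected, or the product of a connected open diagram and one of $\tr R_A$, $\tr R_A^2$, $\tr R_B^2$.
\end{lem}

\begin{proof}
For a unit vector $u$, Wick ordering commutes with the substitution $y=Gu$. Also, $\int(uu^*)^{\otimes(j+1)}d\sigma$ is the sum of all permutation operators divided by $s(s+1)\cdots(s+j)$. So for $|\pi|=j$, the matrix $\sB[\wick{p_\pi}]$ is a multiple of $I_s$ plus a sum of terms $\widehat T$ with $T$ open of order $j$. Their common coefficient is
\[
 \frac{d^js^{(j+1)/2}}{(s+1)\cdots(s+j)}=O(d).
\]
Each $\widehat T$ is $O_{L^2}(1)$, by Lemma~\ref{l:loops}(a) below.

Now exponentiate the series in Lemma~\ref{l:log}. The coefficient of $p_{(2)}$ in $\Psi$ is $O(d^{-1})$. The coefficients of $p_{(1,1)}$, $p_{(3)}$ and $p_{(2,2)}$ are $O(d^{-2})$. Those of the other nonconstant terms up to bidegree $(7,7)$ are $O(d^{-3})$.

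The open diagrams from $p_{(2)}$ are $T_A$ and $T_B$. A diagram coming from a single trace is connected. A disconnected diagram from $p_{(1,1)}$ or $p_{(2,2)}$ has one of its two traces closed on itself, and this closed part is $\tr R_A$, $\tr R_A^2$ or $\tr R_B^2$. Lemma~\ref{l:Phi} now gives the expansion.
\end{proof}

\subsection{Counting loops}\label{ss:loops}

\begin{lem}\label{l:loops}
The following hold for fixed diagrams as $d\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item $\widehat T=O_{L^2}(1)$ for every diagram $T$.
\item If $T$ is open and connected, then $\Var\|\widehat T\|^2\to0$.
\item If $T$ is open and connected and $T'$ is closed, then $\widehat{TT'}-\widehat T\,\widehat{T'}\to0$ in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each moment below is the expectation of a product of Wick-ordered diagrams, which we call blocks. In $\|\widehat T\|^2=\sum_{a,a'}|\widehat T_{aa'}|^2$, the free indices give two further edges of the third colour, joining an open block to its conjugate. We call these edges bridges. The number $n_b$ of bridges equals the number of open blocks.

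By Wick's formula, the expectation is a sum over pairings of the copies of $G$ with the copies of $\overline G$, with no pair inside a block. Let $n_p$ be the number of pairs. Let $\ell_i$ be the number of loops that alternate between pairs and edges of colour $i$. After normalization, a pairing contributes
\[
 d^{\ell_1+\ell_2-n_p}\,s^{\ell_3-(n_p+n_b)/2}.
\]
A loop containing only one pair must use a bridge, because every other edge stays inside a block. Hence
\begin{equation}\label{e:loops}
 \ell_1,\ell_2\le n_p/2,\qquad\ell_3\le(n_p+n_b)/2.
\end{equation}
Every pairing thus contributes at most $1$, which proves (a).

A pairing contributes $o(1)$ unless equality holds throughout \eqref{e:loops}. In the case of equality, the endpoints of each bridge are paired, and all other loops contain exactly two pairs. Consequently, when two vertices are paired, so are their neighbours along non-bridge edges of any given colour. Starting from a bridge, we see that a connected open block is paired entirely with its own conjugate.

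The variance in (b) is the sum over those pairings of $\|\widehat T\|^2\|\widehat T\|^2$ that link the two factors. None of these attains equality, so (b) follows. For (c), note that $\widehat{TT'}$ is the projection of $\widehat T\,\widehat{T'}$ onto the top chaos. The squared $L^2$ norm of the difference is therefore $\E\|\widehat T\,\widehat{T'}\|^2-\E\|\widehat{TT'}\|^2$. This is the sum over pairings with a pair between $T$ and $T'$ or between their conjugates. Again none attains equality.
\end{proof}

\subsection{Averaging over local filters}\label{ss:filter}

Let $\cI$ be the $\sigma$-field of Borel events invariant under all maps $(G_a)\mapsto(AG_aB)$ with $A,B\in M_d$ invertible.

\begin{lem}\label{l:filter}
Each of $R_A$ and $R_B$ is independent of $\cI$, and
\[
 \E[\widehat T_A^\circ\mid\cI]=\E[\widehat T_B^\circ\mid\cI]=-s^{-1/2}\,\E[\widehat T_0^\circ\mid\cI].
\]
\end{lem}

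\begin{proof}
Write $G_a=R_A^{1/2}W_a$. This is the polar decomposition of the $d\times ds$ Gaussian matrix $[G_1|\cdots|G_s]$, so $W=(W_a)$ is independent of $R_A$. Every event in $\cI$ is almost surely determined by $W$, which gives the independence.

We have $(T_0)_{aa'}=\tr(W_{a'}W_a^*R_A)$ and $(T_A)_{aa'}=\tr(W_{a'}W_a^*R_A^2)$. The Wishart moments $\E R_A=ds\,I_d$ and $\E R_A^2=ds(ds+d)I_d$ then give
\[
 \E[T_A\mid W]=d(s+1)\,\E[T_0\mid W].
\]
Of the four single Wick contractions of $\sum_e\tr(G_{a'}G_a^*G_eG_e^*)$, three equal $ds\,T_0$, $d\,T_0$ and $d\,T_0$. The fourth, and the double contractions, are multiples of $I_s$. Thus
\[
 (\wick{T_A})^\circ=T_A^\circ-d(s+2)T_0^\circ,\qquad(\wick{T_0})^\circ=T_0^\circ.
\]
Hence $\E[(\wick{T_A})^\circ\mid\cI]=-d\,\E[T_0^\circ\mid\cI]$, and normalizing gives the claim. Transposing every $G_a$ gives the statements for $R_B$ and $T_B$.
\end{proof}

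\begin{proof}[Proof of Proposition~\ref{p:approx}]
Let $\bar\Phi=\E[\Phi\mid\cI]$. For a fixed $H$, the event \eqref{e:dual} belongs to $\cI$, because filters preserve rank. On this event $\tr(H\Phi)\ge0$, and so $\tr(H\bar\Phi)\ge0$ almost surely on it. Applying this to all $H$ with rational real and imaginary parts shows that $\bar\Phi\in\cC(G)$ almost surely. By Lemma~\ref{l:Phi}, $X:=s^{-1}\tr\bar\Phi\to1$ in probability.

Lemmas~\ref{l:expansion} and \ref{l:filter} give
\[
 \bar\Phi^\circ=\frac1d\sum_Tc_T'\,\E[\widehat T\mid\cI]^\circ+O_{L^2}(d^{-2}),
\]
with bounded coefficients. The sum is over the diagrams of Lemma~\ref{l:expansion} together with the connected diagram $T_0$. If $T$ is connected, Jensen's inequality and Lemma~\ref{l:loops}(b) give
\[
 \big\|\E[\widehat T\mid\cI]\big\|^2\le\E\big[\|\widehat T\|^2\bigm|\cI\big]=\E\|\widehat T\|^2+o_\PP(1).
\]
Consider next a product $TT'$, with $T$ connected and $T'\in\{\tr R_A,\tr R_A^2,\tr R_B^2\}$. Wick ordering commutes with unitary changes of variables. So $\widehat{T'}$, like $T'$, is a function of $R_A$ alone or of $R_B$ alone, and it is independent of $\cI$. By the conditional Cauchy--Schwarz inequality,
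\[
 \big\|\E[\widehat T\,\widehat{T'}\mid\cI]\big\|^2\le\E|\widehat{T'}|^2\,\big(\E\|\widehat T\|^2+o_\PP(1)\big).
\]
By Lemma~\ref{l:loops}(c), the same bound holds for $\widehat{TT'}$ up to $o_\PP(1)$.

The expectations in these bounds are $O(1)$ by Lemma~\ref{l:loops}(a). Hence there is a deterministic $C$ such that, with probability tending to one, $\|\bar\Phi^\circ\|\le C/(2d)$ and $X\ge1/2$. On this event $\bar\Phi/X=I_s+\bar\Phi^\circ/X$ lies in $\cC(G)$ and is within $C/d$ of $I_s$.
\end{proof}

\section{Failure of the range bound above the threshold}\label{s:lower}

We use two classical facts about a complex projective variety $Z$ of pure dimension $e$. Normalize Fubini--Study volume so that a linear $e$-space has volume $1$. Then $Z$ has volume $\deg Z$, by Wirtinger's theorem. The part of $Z$ within angle $\theta\le\pi/2$ of any one of its points has volume at least $(\sin\theta)^{2e}$, by Lelong's monotonicity formula. See \cite[Chapter III]{Demailly}.

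\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
By Proposition~\ref{p:threshold}, we can choose $\eta\in(0,1/4)$ with $\cD(\sqrt\lambda)+3\eta<\cR(\sqrt\lambda)$. Let $\alpha_0<\sqrt\lambda$, to be fixed later, and put $r=\lfloor\alpha_0d\rfloor$ and $k=d-r$. Let $V$ be the range of $G$. Almost surely $G$ is injective, and the projectivization $Z$ of $V\cap\cX_k$ has pure dimension $e=s-1-r^2$ and degree $\deg\cX_k$. For nonzero $x\in V$, put
\[
 \phi(x)=|x|^2/|G^{-1}x|^2.
\]

Conditionally on $V$, the restriction of $GG^*$ to $V$ is a complex Wishart matrix of size $s$ with $N$ degrees of freedom. So for each fixed $x\in V$, the variable $\phi(x)$ has the $\mathrm{Gamma}(N-s+1)$ law. The Chernoff bound with parameter $\lambda$ gives
\[
 \PP\big(\phi(x)\ge(1-2\eta)N\bigm|V\big)\le e^{-\lambda(1-2\eta)N}(1-\lambda)^{-(N-s+1)}\le e^{-N(\cR(\sqrt\lambda)-2\eta+o(1))}.
\]
Let $Z'=\{x\in Z:\phi(x)\ge(1-2\eta)N\}$. Since $Z$ depends only on $V$, \eqref{e:degree} yields
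\begin{equation}\label{e:volume}
 \E\operatorname{vol}(Z')\le\exp\big(N(\cD(\alpha_0)-\cR(\sqrt\lambda)+2\eta+o(1))\big).
\end{equation}

With probability tending to one, $\tr GG^*\ge(1-\eta)Ns$ and the least singular value of $G$ is at least $\frac12(1-\sqrt\lambda)\sqrt N$. Suppose that these bounds hold and that $\SN(\rho_{d,s})\le k$. Then $GG^*=\sum_i|x_i\rangle\langle x_i|$ with $x_i\in V\cap\cX_k$, and
\[
 \sum_i|x_i|^2=\tr GG^*,\qquad\sum_i|G^{-1}x_i|^2=s.
\]
Some $x_i$ therefore has $\phi(x_i)\ge(1-\eta)N$. The function $x\mapsto\sqrt N|G^{-1}x|$ has Lipschitz constant at most $2/(1-\sqrt\lambda)$. Hence every point of $Z$ within an angle $\theta=\theta(\eta,\lambda)>0$ of $x_i$ belongs to $Z'$, and $\operatorname{vol}(Z')\ge(\sin\theta)^{2e}$. By \eqref{e:volume} and Markov's inequality,
\[
 \PP(\SN(\rho_{d,s})\le k)\le o(1)+\exp\Big(N\Big[\cD(\alpha_0)-\cR(\sqrt\lambda)+2\eta+2(\lambda-\alpha_0^2)\log\frac1{\sin\theta}+o(1)\Big]\Big).
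\]
The angle $\theta$ does not depend on $\alpha_0$. The bracket is therefore negative for a fixed $\alpha_0$ close enough to $\sqrt\lambda$. This proves the claim with $c=\sqrt\lambda-\alpha_0$.
\end{proof}

\end{document}
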